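\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\vep}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Multifractal rigidity for Gibbs measures: an arithmetic criterion}
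\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which H\"older potentials on a mixing subshift of finite type can be recovered from their multifractal spectrum, locally and up to coboundaries. They are those whose distinct Birkhoff sums over points of period $N$ stay at distance at least $e^{-o(N)}$. Every other potential is accumulated by a continuum of non-cohomologous H\"older potentials with the same spectrum. Thus multifractal rigidity fails at every non-Markov Gibbs measure, and at a residual set of Bernoulli measures on three symbols. In contrast, almost every Markov measure shares its spectrum with only countably many H\"older Gibbs measures, all of them Markov. Applications are given to large deviations and to conformal repellers.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:M\to M$ be a continuous map of a compact metric space, let $\psi$ be an observable and write $S_n\psi=\sum_{j=0}^{n-1}\psi\circ f^j$. The ergodic theorem describes the averages $\frac1nS_n\psi$ at almost every point. Multifractal analysis measures the sets on which they behave differently, such as the level sets
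$$
X(c)=\Big\{x:\lim_{n\to\infty}\tfrac1nS_n\psi(x)=c\Big\}
$$
and, given an equilibrium state $\mu_\phi$, the deviation sets
$$
\overline X_c=\Big\{x:\limsup_{n\to\infty}\Big|\tfrac1nS_n\psi(x)-\int\psi\,d\mu_\phi\Big|\ge c\Big\}.
$$
For mixing repellers, Bomfim and Varandas \cite{BV} expressed the topological pressure of these sets through the large deviations rate function. They also proved that the resulting function of $c$ depends continuously on the system. It is natural to ask how much of the system this function remembers.

This inverse question is the \emph{multifractal rigidity} problem of Barreira, Pesin and Schmeling \cite{BPS1,BPS2}, who proved rigidity for certain piecewise linear systems with Bernoulli measures. Pollicott and Weiss \cite{PoW} studied the equivalent question of whether the free energy determines a potential. Among locally constant potentials of a given range they found at most a finite ambiguity, and typically only the natural one. They also gave particular H\"older potentials whose unmarked periodic data leave uncountably many possibilities. Further positive and negative results for Markov measures are due to Barreira and Saraiva \cite{BSar} and to Nakagawa \cite{Na1,Na2,Na3}. The positive results in these papers compare locally constant potentials with one another. At the other extreme, merely continuous potentials are very flexible \cite{KQ}, and Hou, Lin and Tian \cite{HLT} recently showed that every admissible spectrum has arbitrarily many non-cohomologous continuous realizations. The H\"older class, in which the problem was posed, lies in between.

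The first purpose of this article is to solve the local form of the problem for every H\"older potential on every mixing subshift of finite type. The answer is arithmetic. A potential is isolated, up to coboundaries, among the potentials with the same spectrum if and only if its periodic sums have no exponentially small nonzero differences (Theorem~\ref{thm:local}). This condition forces the potential to be locally constant up to a coboundary, but it is strictly stronger. It holds for the Bernoulli measure $(\frac12,\frac13,\frac16)$, by Baker's theorem, and fails for a residual set of Bernoulli measures on three symbols. When it fails, the potential is accumulated by a continuum of inequivalent ones with the same spectrum.

The second purpose is to treat competitors that are not close to the given potential. Under a somewhat stronger arithmetic condition, satisfied by almost every Markov measure, we prove that every H\"older potential with the same spectrum is cohomologous to a locally constant one, and that there are only countably many of them (Theorem~\ref{thm:global}).

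Non-rigidity comes from infinite compositions of marker automorphisms, in the sense of Hedlund and of Boyle, Lind and Rudolph \cite{BLR}. For rigidity we continue the pressure analytically at low temperature. This gives an exactly known eigenvalue of the competitor's twisted transfer operator at every frequency, from which we extract exponentially precise information. The link between nearly maximal eigenvalues of such operators and the arithmetic of periodic sums goes back to Pollicott \cite{Po} and Dolgopyat \cite{Do}. Our separation condition is similar in spirit to the one used by Hochman \cite{Ho} for self-similar sets.

Section~\ref{sec:results} contains the definitions and statements, and Section~\ref{sec:proofs} the proofs of the theorems. The corollaries are proved in Section~\ref{sec:examples}, together with some examples.

\section{Statement of the main results}\label{sec:results}

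\subsection{Potentials and their spectra}

Let $\sigma:\Sigma\to\Sigma$ be a one-sided topologically mixing subshift of finite type, given by a transition matrix on at least two symbols. Let $\Fix_N$ be the set of fixed points of $\sigma^N$. All words are assumed admissible.

A \emph{potential} is a H\"older continuous map $\psi:\Sigma\to\R^d$. The case $d=1$ is the classical one, and $d\ge2$ covers joint and mixed spectra. Let $\var_m\psi$ be the largest oscillation of $\psi$ on a cylinder of length $m$. For $0<\theta<1$, let $\cF_\theta$ be the Banach space with norm
$$
\|\psi\|_\theta=\|\psi\|_\infty+|\psi|_\theta,\qquad |\psi|_\theta=\sup_{m\ge1}\theta^{-m}\var_m\psi .
$$
Two potentials in $\cF_\theta$ are \emph{cohomologous} if they differ by $u\circ\sigma-u$ with $u\in\cF_\theta$. By Liv\v sic's theorem, this happens exactly when their Birkhoff sums agree on every periodic orbit.

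The \emph{multifractal spectrum} $\cE_\psi(c)$ is the topological entropy of $X(c)$, defined whenever this set is nonempty. It equals the largest entropy of an invariant probability $\mu$ with $\int\psi\,d\mu=c$ (see \cite{FFW}). Hence it is the Legendre conjugate of the pressure function $\R^d\ni t\mapsto\Ptop(t\cdot\psi)$, and each of the two determines the other. The large deviations rate function of $\psi$ for the measure of maximal entropy is $h_{\mathrm{top}}(\sigma)-\cE_\psi$.

\begin{definition}
Two potentials, possibly on different subshifts, are \emph{isospectral} if they have the same multifractal spectrum. A potential $\psi$ is \emph{locally rigid} if, for every $\theta$ with $\psi\in\cF_\theta$, it has a neighborhood in $\cF_\theta$ in which every potential isospectral to $\psi$ is cohomologous to $\psi$.
\end{definition}

We say that two potentials have the \emph{same periodic data} if, for every $N$, the lists of their sums $S_N$ over $\Fix_N$ agree up to a permutation. Such potentials are isospectral, because $\Ptop(t\cdot\psi)=\lim_N\frac1N\log\sum_{x\in\Fix_N}e^{t\cdot S_N\psi(x)}$.

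\begin{definition}
Let $\Delta_N(\psi)$ be the minimum of $1$ and of the nonzero numbers
$$
|S_N\psi(x)-S_N\psi(y)|,\qquad x,y\in\Fix_N .
$$
The potential $\psi$ is \emph{separated} if $\log\Delta_N(\psi)=o(N)$. It is \emph{strongly separated} if $\log\Delta_N(\psi)=o(N^{1/3})$.
\end{definition}

Adding a constant or a coboundary to $\psi$ does not change $\Delta_N(\psi)$.

\subsection{Statement of the main results}

The first theorem classifies the locally rigid potentials.

\begin{maintheorem}\label{thm:local}
A H\"older potential $\psi:\Sigma\to\R^d$ is locally rigid if and only if it is separated. More precisely:
\begin{enumerate}
\item if $\psi$ is separated, then it is cohomologous to a locally constant potential and it is locally rigid;
\item if $\psi$ is not separated, then there is $\theta'<1$ such that every neighborhood of $\psi$ in $\cF_{\theta'}$ contains a continuum of pairwise non-cohomologous potentials with the same periodic data as $\psi$.
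\end{enumerate}
\end{maintheorem}

The shift has only countably many automorphisms, so the potentials in item (2) remain a continuum modulo automorphisms. The next theorem makes no proximity assumption on the competitor.

\begin{maintheorem}\label{thm:global}
Let $\psi$ be strongly separated, and let $\hat\Sigma$ be any mixing subshift of finite type. Every H\"older potential on $\hat\Sigma$ that is isospectral to $\psi$ is separated, hence cohomologous to a locally constant one. These potentials form finitely many cohomology classes in each bounded subset of each $\cF_\theta$, and so countably many in all.
\end{maintheorem}

For a scalar potential with $\Ptop(\psi)=0$, the function $c\mapsto\cE_\psi(-c)$ is the spectrum of local entropies of its Gibbs measure. We use the terms above for the measure as well. Markov measures may have any finite order.

\begin{maincorollary}\label{cor:markov}
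\begin{enumerate}
\item No H\"older Gibbs measure other than a Markov measure is locally rigid.
\item Lebesgue almost every Markov measure of a given order, and every Markov measure with algebraic transition probabilities, is locally rigid. It is isospectral to only countably many H\"older Gibbs measures, all of them Markov.
\item A residual set of Bernoulli measures on three symbols are not locally rigid. Each of them is isospectral to a continuum of non-Markov H\"older Gibbs measures.
\end{enumerate}
\end{maincorollary}

The following consequence shows that the functions studied in \cite{BV} are far from determining the system.

\begin{maincorollary}\label{cor:deviation}
Let $\phi,\psi:\Sigma\to\R$ be H\"older continuous, with $\psi$ not cohomologous to a constant. Assume that at least one of them is not cohomologous to a locally constant function. Then $(\phi,\psi)$ is accumulated by a continuum of pairwise non-cohomologous H\"older pairs that have the same large deviations rate function and the same functions $c\mapsto P_{X(c)}(\sigma,\phi)$ and $c\mapsto P_{\overline X_c}(\sigma,\phi)$.
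\end{maincorollary}

We turn to the geometric setting. By a \emph{Cantor repeller} we mean a Cantor set in $\R$ that is a repeller for a $C^{1+\alpha}$ map $f$, for some $\alpha>0$, on which $|f'|>1$ and $f$ is conjugate to a full shift.

\begin{maincorollary}\label{cor:repeller}
Let $\mu$ be the Gibbs measure of a H\"older potential $\phi$ on a Cantor repeller of $f$. Assume that $\log|f'|$ or $\phi$ is not cohomologous to a locally constant function. Then there is a continuum of Cantor repellers with H\"older Gibbs measures that have the same entropy and dimension spectra as $(f,\mu)$ for pointwise dimensions, local entropies and Lyapunov exponents. No two of them are related by a bi-Lipschitz conjugacy carrying one measure to the other.
\end{maincorollary}

In Theorem~\ref{thm:local}(2) the new potentials may have a smaller H\"older exponent than $\psi$. Generically no such loss is needed. Let $\cF^0_\theta$ be the closure in $\cF_\theta$ of the locally constant potentials.

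\begin{maintheorem}\label{thm:generic}
For every $0<\theta<1$ there is a residual subset of $\cF^0_\theta$ with the following property. Every neighborhood in $\cF^0_\theta$ of one of its points contains a continuum of pairwise non-cohomologous potentials with the same periodic data as that point.
\end{maintheorem}

Our non-rigidity results use the total disconnectedness of $\Sigma$, and they make no claim about smooth potentials on manifolds. Also, Theorem~\ref{thm:global} is not known to be sharp, and it leaves the following question open.

\smallskip
\noindent{\bf Question:} Does Theorem~\ref{thm:global} hold for every separated potential?

\section{Proof of the main results}\label{sec:proofs}

\subsection{Preliminaries}

The letters $C$ and $c$ denote positive constants that may change from line to line. For a complex valued $\varphi\in\cF_\theta$, let $\cL_\varphi u(x)=\sum_{\sigma y=x}e^{\varphi(y)}u(y)$ act on complex valued functions in $\cF_\theta$. Let $\overline\Sigma$ be the two-sided shift. We use the following standard facts from \cite{Bo,PP}.

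\begin{itemize}
\item[(a)] A H\"older Gibbs measure $\mu$ gives mass at least $e^{-Cm}$ to each cylinder of length $m$. There is $\vartheta<1$ such that $\mu(A\cap\sigma^{-n}B)\le(1+C\vartheta^{n-m})\mu(A)\mu(B)$ for all cylinders $A,B$, where $m\le n$ is the length of $A$.
\item[(b)] The essential spectral radius of $\cL_\varphi$ is at most $\theta e^{\Ptop(\re\varphi)}$.
\item[(c)] For real $\varphi$, the number $e^{\Ptop(\varphi)}$ is a simple eigenvalue of $\cL_\varphi$, and the rest of the spectrum lies in a smaller disc. For complex potentials near $\varphi$ this eigenvalue persists as the only spectral point in a fixed neighborhood, and it extends $\Ptop$ holomorphically. The first two derivatives of $\Ptop$ at a real potential are the mean and the asymptotic variance for its Gibbs measure.
\item[(d)] There is a bounded linear map from the space $\cF_\theta$ of $\overline\Sigma$ to the space $\cF_{\sqrt\theta}$ of $\Sigma$ that preserves all periodic sums.
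\end{itemize}

A nonzero $u\in\cF_\theta$ satisfies $|u|\ge\|u\|_\infty/2$ on a cylinder of length at most $C+C\log(\|u\|_\theta/\|u\|_\infty)$. So (a) gives
\begin{equation}\label{eq:L2}
\|u\|_{L^2(\mu)}\ge c\,\|u\|_\infty\big(\|u\|_\infty/\|u\|_\theta\big)^{C}.
\end{equation}

For $x\in\overline\Sigma$ put $\psi_j(x)=\psi(x_jx_{j+1}\dots)$. If $x,y\in\overline\Sigma$ differ in finitely many places, set
$$
E(x,y)=\sum_{j\in\Z}\big(\psi_j(x)-\psi_j(y)\big).
$$
The series converges geometrically, and $E(x,y)+E(y,z)=E(x,z)$. We write $P,P'$ for left-infinite words and $Q,Q'$ for right-infinite words. For a word $Z$ that can follow itself, let $S(Z)=S_{|Z|}\psi(ZZZ\dots)$. If $Z,Z'$ are two such words with the same length and the same first symbol, then
\begin{equation}\label{eq:cycle}
S(Z)-S(Z')=E(\dots Z'Z'\,Z\,ZZ\dots,\ \dots Z'Z'\,Z'\,ZZ\dots).
\end{equation}
Indeed, changing $n$ consecutive copies of $Z$ into $Z'$, one at a time, shows that $n$ times the right side equals $n(S(Z)-S(Z'))+O(1)$.

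\subsection{Proof of Theorem~\ref{thm:local}(2)}

We first convert a small difference of periodic sums into a substitution whose effect is small and nonzero in every context.

\begin{lemma}\label{lem:words}
Let $\psi\in\cF_\theta$ satisfy $\Delta_N(\psi)\le e^{-\lambda N}$ for some $\lambda>0$ and infinitely many $N$. There is $B=B(\lambda,\theta)$ with the following property. For arbitrarily small $\delta>0$ there are a vector $\be$ with $|\be|=\delta$ and two words $X_1,X_2$, with the same first symbol, the same last symbol and the same length $l\le B\log(1/\delta)$, such that
$$
|E(PX_1Q,PX_2Q)-\be|\le\delta/10\quad\text{for all }P,Q .
$$
Moreover $l\to\infty$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Take words $U,V$ of length $N$ such that $\be=S(U)-S(V)$ has norm $\delta\in(0,e^{-\lambda N}]$. Take a word $J$ of bounded length with $UJV$ admissible, and put
$$
X_1=U^{k+1}JV^k,\qquad X_2=U^kJV^{k+1}.
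$$
The positions in $P$ contribute $O(\theta^{kN})$ to $E$, since both words begin with $U^k$. The first copy of $U$ in $X_1$ contributes $S(U)+O(\theta^{kN})$. The first copy of $V$ in $X_2$ contributes $-S(V)+O(\theta^{kN})$. The remaining blocks $U^kJ$ are both followed by $V^k$, so their contributions cancel up to $O(\theta^{kN})$. The final parts $V^kQ$ cancel exactly. Hence $|E-\be|\le C\theta^{kN}$.

Choose the least $k\ge1$ with $C\theta^{kN}\le\delta/10$. Then $N\le l\le 3N+2\log(1/\delta)/\log(1/\theta)+C$. So $B=3/\lambda+2/\log(1/\theta)+1$ works when $N$ is large.
\end{proof}

The next lemma is the usual marker construction \cite{BLR}.

\begin{lemma}\label{lem:marker}
Let $X_1\ne X_2$ be words of large length $l$ with the same first and last symbols. There is a word $M$ of length $4l$ such that $MX_1M$ and $MX_2M$ are admissible, and any two occurrences of these words in a sequence begin at distance at least $5l$. Exchanging $X_1$ and $X_2$ in all these occurrences defines an automorphism of $\overline\Sigma$.
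\end{lemma}

\begin{proof}
Let $h>0$ be the topological entropy. At least $ce^{4lh}$ words $M$ make $MX_iM$ admissible, and at most $Ce^{3lh}$ words of length $4l$ have a period $\le3l$. Choose $M$ with no such period. Suppose two occurrences begin at distance $0<s<5l$. If $s\le3l$, their first copies of $M$ overlap and $M$ has period $s$. Otherwise the second copy of $M$ in one overlaps the first copy in the other, and $M$ has period $5l-s<2l$. Both cases are impossible.

Thus the central word of an occurrence meets no other occurrence. This holds both before and after the exchange, so the exchange neither creates nor destroys occurrences. It is therefore a continuous involution commuting with the shift.
\end{proof}

If $\alpha$ is an automorphism of $\overline\Sigma$ and $r$ is large, then $\psi_r\circ\alpha$ depends only on nonnegative coordinates. It defines a potential $\psi^\alpha\in\cF_\theta$ with $S_N\psi^\alpha(x)=S_N\psi(\alpha x)$ for $x\in\Fix_N$. So $\psi^\alpha$ has the same periodic data as $\psi$. Let $\cB$ be the closed subspace of coboundaries.

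\begin{proof}[Proof of Theorem~\ref{thm:local}(2)]
Let $\psi\in\cF_\theta$ be not separated. Take $X_1,X_2$ from Lemma~\ref{lem:words} and let $\alpha$ be the automorphism given by Lemma~\ref{lem:marker}. For $x\in\overline\Sigma$, let $x^{<j}$ be obtained by making the exchange only in the occurrences that begin at coordinates smaller than $j$. Put
$$
\eta(x)=E(x^{<1},x^{<0}).
$$
This vanishes unless an occurrence begins at $0$, and $\|\eta\|_\infty\le2\delta$. We have $S_n\eta(x)=E(x^{<n},x^{<0})=S_n\psi(\alpha x)-S_n\psi(x)+O(1)$. Hence $\eta$ has the same periodic sums as $\psi^\alpha-\psi$. The periodic sequence obtained by repeating $MX_1$ has exactly one occurrence per period. The sum of $\eta$ over this period has norm at least $9\delta/10$, so $\psi^\alpha$ is not cohomologous to $\psi$.

Let $x,y$ agree on $[-j,j]$ with $j\ge27l$. Then $x^{<0}$ and $y^{<0}$ agree on $[-j/2,j]$, and so do $x^{<1}$ and $y^{<1}$. In the series for $\eta(x)$ and $\eta(y)$, the terms of index at least $9l$ vanish, and those of index below $-j/2$ add up to $O(\theta^{j/2})$. The other terms differ between $x$ and $y$ by a total of $O(\theta^{j-9l})$. Hence $\var_j\eta\le C\theta^{j/2}$. For $j<27l$ we have $\var_j\eta\le4\delta\le4e^{-j/(27B)}$. With $\theta_0=\max\{\theta^{1/2},e^{-1/(27B)}\}$, it follows that for all $j$
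$$
\var_j\eta\le\min\{4\delta,\,C\theta_0^{\,j}\}\le C\sqrt\delta\,\theta_0^{\,j/2}.
$$
By (d), the class of $\psi^\alpha-\psi$ has norm at most $C\sqrt\delta$ in the Banach space $\cF_{\theta'}/\cB$, where $\theta'=\theta_0^{1/4}$. This class is nonzero and $\delta$ is arbitrarily small. So $[\psi]$ is not isolated in the set
$$
\mathcal O=\{[\psi^\alpha]:\alpha\text{ an automorphism of }\overline\Sigma\}\subset\cF_{\theta'}/\cB .
$$
The number $\theta'$ depends only on $\theta$ and on the periodic data. Thus the same argument applies to each $\psi^\alpha$, and $\mathcal O$ has no isolated points. Its closure is a perfect subset of a complete metric space, so it meets every neighborhood of $[\psi]$ in a continuum of points. Having given periodic data is a closed condition and the quotient map is open, which gives the result.
\end{proof}

\subsection{The structure of separated potentials}

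\begin{lemma}\label{lem:lc}
A separated potential is cohomologous to a locally constant one.
\end{lemma}

\begin{proof}
Let $\psi\in\cF_\theta$ be separated. For a nonempty word $A$, placed at the same coordinates in all four sequences, define
$$
[P,P'\,|\,A\,|\,Q,Q']=\sum_{j\in\Z}\big(\psi_j(PAQ)-\psi_j(PAQ')-\psi_j(P'AQ)+\psi_j(P'AQ')\big).
$$
Let $\kappa_m$ be the supremum of the norms of these brackets over $|A|\ge m$. Then $\kappa_m\le C\theta^m$. The bracket is additive in the pair $(P,P')$ and in the pair $(Q,Q')$, and symbols next to $A$ that are common to a pair can be moved into $A$. Therefore, if $|A|\ge m$, changing one of $P,P',Q,Q'$ outside the $m$ symbols nearest to $A$ changes the bracket by at most $\kappa_{2m}$.

Suppose that $\kappa_m>0$ for all $m$. Since $\kappa_m$ decays exponentially, $\kappa_{2m}\le\kappa_m/100$ for infinitely many $m$. For such an $m$, choose a bracket of norm larger than $\kappa_m/2$ with $|A|\ge m$. Necessarily $|A|<2m$. Fix a word $W$ of length $2m$. Let $U,U'$ be the last $m$ symbols of $P,P'$, and let $V,V'$ be the first $m$ symbols of $Q,Q'$. Prolong these four words away from $A$ by the same bounded number of symbols, so that $WU$, $WU'$, $VW$ and $V'W$ are admissible. Consider
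$$
Z_1=UAV\,W\,U'AV'\,W,\qquad Z_2=UAV'\,W\,U'AV\,W .
$$
Pass from $Z_1$ to $Z_2$ by two replacements and apply \eqref{eq:cycle} to each. For suitable $P_1,P_2,Q_1,Q_2$ we get
\begin{align*}
S(Z_1)-S(Z_2)={}&E(P_1UAVWQ_1,\ P_1UAV'WQ_1)\\
&+E(P_2U'AV'WQ_2,\ P_2U'AVWQ_2).
\end{align*}
Replacing $Q_1$ by $Q_2$ changes the first term by a bracket with middle word $W$, hence by at most $\kappa_{2m}$. The sum then becomes $[P_1U,P_2U'\,|\,A\,|\,VWQ_2,V'WQ_2]$, which is within $4\kappa_{2m}$ of the chosen bracket. Hence
$$
0<\kappa_m/4\le|S(Z_1)-S(Z_2)|\le2\kappa_m\le C\theta^m .
$$
Since $|Z_i|\le Cm$, this contradicts separation.

So $\kappa_m=0$ for some $m$. If $Q,Q'$ begin at coordinate $0$ with the same $m$ symbols, the sum
\begin{equation}\label{eq:D}
H(Q,Q')=\sum_{j<0}\big(\psi_j(PQ)-\psi_j(PQ')\big)
\end{equation}
is then independent of $P$. Pick a point $Q_A$ in each cylinder $[A]$ of length $m$, and set $u(Q)=H(Q,Q_A)$ for $Q\in[A]$. If $Q,Q'$ agree in $m+1$ symbols, then $H(\sigma Q,\sigma Q')=\psi(Q)-\psi(Q')+H(Q,Q')$. This says that $\psi+u-u\circ\sigma$ takes the same value at $Q$ and $Q'$.
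\end{proof}

The group in the next lemma is a classical invariant of Markov chains \cite{PS}.

\begin{lemma}\label{lem:normal}
A locally constant potential $\psi$ is cohomologous to $c_0+\sum_{i=1}^k\chi_i\,\omega_i$, where $c_0\in\R^d$, the $\chi_i$ are locally constant and integer valued, and $\omega_1,\dots,\omega_k\in\R^d$ are linearly independent over $\Z$. Moreover,
$$
\gamma(R):=\min\Big\{\Big|\sum_i\nu_i\omega_i\Big|:\nu\in\Z^k,\ 0<|\nu|\le R\Big\}\ \ge\ \min_{N\le CR}\Delta_N(\psi).
$$
\end{lemma}

\begin{proof}
After recoding, $\psi$ is a weight on the edges of a primitive directed graph. Fix a vertex $o$. The differences between the weights of two loops at $o$ of equal length form a group $\Gamma$, as one sees by concatenating loops. This group is finitely generated, because it lies in the group generated by the values of $\psi$. Let $\omega_1,\dots,\omega_k$ be a basis. By concatenation, $\sum\nu_i\omega_i$ is the difference between two loops of equal length at most $C|\nu|$. This gives the inequality.

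Take loops $\ell_0,\ell_1$ at $o$ with $|\ell_1|=|\ell_0|+1$, and let $c_0$ be the weight of $\ell_1$ minus that of $\ell_0$. A loop of length $n$ followed by $\ell_0^n$ has the same length as $\ell_1^n$. So the $(\psi-c_0)$-weight of every loop at $o$ lies in $\Gamma$. Let $u(b)$ be the $(\psi-c_0)$-weight of a chosen path from $o$ to the vertex $b$. On each edge from $b$ to $b'$ we then have $\psi-c_0+u(b)-u(b')\in\Gamma$.
\end{proof}

In the proofs of Theorems~\ref{thm:local}(1) and~\ref{thm:global}, we may add the same constant and the same coboundary to $\psi$ and to a nearby competitor, or just the same constant if the competitor is on another shift. If $k=0$, the spectrum is defined at a single point, and any isospectral potential is cohomologous to the same constant. So from now on we assume
$$
\psi=\sum_{i=1}^k\chi_i\,\omega_i,\qquad k\ge1 .
$$
Write $\chi=(\chi_1,\dots,\chi_k)$ and $\Omega t=(t\cdot\omega_1,\dots,t\cdot\omega_k)$, so that $t\cdot\psi=\Omega t\cdot\chi$. For $z\in\R^k$ let $\Lambda(z)=e^{\Ptop(z\cdot\chi)}$. The first half of the next proof is a form of the multivariate Puiseux theorem \cite{Mc}.

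\begin{lemma}\label{lem:eigen}
Given $0<\theta<1$, there are $t_*\in\R^d$, an integer $D\ge1$ and a ball $\mathbb B\subset\R^k$ centered at $z_*=\Omega t_*$ such that:
\begin{enumerate}
\item $\Lambda$ extends holomorphically to $\mathbb B+i\R^k$, and is periodic under $2\pi iD\Z^k$;
\item if $\hat\psi\in\cF_\theta$, on any mixing subshift of finite type, is isospectral to $\psi$, then for every $\tau\in\R^d$ the number $\Lambda(z_*+i\Omega\tau)$ is an eigenvalue of $\cL_{(t_*+i\tau)\cdot\hat\psi}$ on $\cF_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\Lambda(z)$ is the Perron root of a matrix whose nonzero entries are Laurent monomials in $e^{z_1},\dots,e^{z_k}$. Let $\mathsf p$ be the product of the distinct monic irreducible factors of its characteristic polynomial, over the ring of Laurent polynomials. The discriminant of $\mathsf p$ is a nonzero Laurent polynomial.

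Since the $\omega_i$ are independent over $\Z$, there is $t_0\in\R^d$ such that $a=\Omega t_0$ has rationally independent coordinates. For large $s_0$, one monomial of the discriminant dominates the sum of the others whenever $\re z$ lies in the convex set $\mathbb K=\{sa+u:s>s_0,\ |u|<1\}$. So on the simply connected tube $\mathbb K+i\R^k$ the roots of $\mathsf p$ are distinct holomorphic functions, and one of them extends $\Lambda$. Translations by $2\pi i\Z^k$ permute the roots. Hence $\Lambda$ is periodic under $2\pi iD\Z^k$ with $D=(\deg\mathsf p)!$, and it has an absolutely convergent expansion
$$
\Lambda(z)=\sum_{\nu\in\Z^k}c_\nu e^{\nu\cdot z/D}.
$$

Let $\beta$ be the maximum of $\int a\cdot\chi$ over invariant probabilities. The variational principle gives $e^{s\beta}\le\Lambda(sa)\le Ce^{s\beta}$, and $|\Lambda(z)|\le\Lambda(\re z)$ by Perron--Frobenius. Therefore $|c_\nu|e^{s\nu\cdot a/D}\le Ce^{s\beta}$ for all $s>s_0$, which forces $c_\nu=0$ when $\nu\cdot a/D>\beta$. By dominated convergence, the terms with $\nu\cdot a/D<\beta$ have total modulus $o(e^{s\beta})$ at $\re z=sa$. At most one $\nu$ satisfies $\nu\cdot a/D=\beta$, and its term must dominate. Thus $|\Lambda(sa+iy)|/\Lambda(sa)\to1$ as $s\to\infty$, uniformly in $y\in\R^k$. Fix a large $s$ and put $t_*=st_0$. By periodicity and continuity there is a ball $\mathbb B$ centered at $z_*$ with
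\begin{equation}\label{eq:big}
|\Lambda(z)|>\theta\,\Lambda(\re z)\qquad\text{on }\mathbb B+i\R^k .
\end{equation}

Fix $\tau\in\R^d$ and let $t=t_*+\zeta\tau$, where $\zeta$ ranges over a thin strip around the imaginary axis. Isospectrality gives $e^{\Ptop(\re t\cdot\hat\psi)}=\Lambda(\re\Omega t)$. By (b) and \eqref{eq:big}, the operators $\cL_{t\cdot\hat\psi}-\Lambda(\Omega t)$ form a holomorphic family of Fredholm operators of index zero. If one of them were invertible, all of them would be, except on a discrete set \cite[Section XI.8]{GGK}. But they are not invertible for real $\zeta$, by (c). So none is invertible, and $\zeta=i$ gives (2).
\end{proof}

For $\delta>0$ consider the closed subgroup of $\R^{k+d}$
$$
\cZ_\delta=\big\{(v,\delta\tau):\ \tau\in\R^d,\ v\in\Omega\tau+2\pi D\Z^k\big\}.
$$

\begin{lemma}\label{lem:net}
There is $C_0=C_0(k,D)$ such that, if $R\ge1$ and $\gamma(R)\ge R\delta$, then every point of $\R^{k+d}$ lies within $C_0/R$ of $\cZ_\delta$.
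\end{lemma}

\begin{proof}
The vectors $w$ with $w\cdot\cZ_\delta\subset2\pi\Z$ are
$$
D^{-1}\Big(\nu,\,-\delta^{-1}\sum_i\nu_i\omega_i\Big),\qquad\nu\in\Z^k .
$$
The nonzero ones have length at least $R/D$. Up to the factor $2\pi$, they form the dual of the $k$-dimensional lattice obtained by projecting $\cZ_\delta$ orthogonally along its identity component. By the transference theorem \cite{Ban}, the covering radius of a $k$-dimensional lattice times the length of the shortest nonzero dual vector is at most $k/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}(1)}

Let $\psi$ be separated and in the normal form above, so that $\gamma(R)\ge e^{-o(R)}$. Fix $\theta$, and apply Lemma~\ref{lem:eigen} with $\sqrt\theta$ in place of $\theta$. Let $\hat\psi=\psi+\xi$ be isospectral to $\psi$, with $\|\xi\|_\theta\le\vep$ and $\vep$ small. All constants below are independent of $\xi$.

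Let $\mu$ be the Gibbs measure of $t_*\cdot\hat\psi$ and let $\cP$ be its normalized transfer operator. Put
$$
u=\sum_{j\ge1}\cP^j\Big(\xi-\int\xi\,d\mu\Big),\qquad \xi^*=\xi+u-u\circ\sigma .
$$
By (c), $\|\xi^*\|_\theta\le C\vep\le1$. Since $\cP\xi^*=\int\xi^*d\mu$, the asymptotic variance of each component of $\xi^*$ equals its ordinary variance. Let $\delta=\|\xi^*\|_{\sqrt\theta}\le C\vep$. It suffices to prove that $\delta=0$, so suppose that $\delta>0$. From $\var_m\xi^*\le\min\{2\|\xi^*\|_\infty,\theta^m\}$ we get $\delta\le C\|\xi^*\|_\infty^{1/2}$. Then \eqref{eq:L2} gives a constant $C_1$ with
\begin{equation}\label{eq:lower}
\|\xi^*\|^2_{L^2(\mu)}\ge c\,\delta^{C_1}.
\end{equation}

Apply (c) near $t_*\cdot\psi$ in $\cF_{\sqrt\theta}$, and define
$$
G(v,s)=\Ptop\big(t_*\cdot\hat\psi+iv\cdot\chi+is\cdot\xi^*/\delta\big)-\log\Lambda(z_*+iv).
$$
This function is holomorphic and bounded by $1$ on a ball of fixed radius $r$ around the origin of $\C^{k+d}$.

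If $r$ and $\vep$ are small, $G$ vanishes at every point $(v,\delta\tau)$ of $\cZ_\delta$ in this ball. Indeed, at such a point the potential in the formula differs from $(t_*+i\tau)\cdot\hat\psi$ by a coboundary and by a locally constant function with values in $2\pi i\Z$. The two transfer operators are thus conjugate. By Lemma~\ref{lem:eigen}, they have the eigenvalue $\Lambda(z_*+i\Omega\tau)=\Lambda(z_*+iv)$. This number is close to $\Lambda(z_*)$, so it is the eigenvalue described in (c).

Let $R$ be large, with $\gamma(R)\ge R\delta$, and let $w\in\R^{k+d}$ be a unit vector. By Lemma~\ref{lem:net} there is $w'$ with $|w'-w|\le1/10$ and $(10C_0/R)\,w'\in\cZ_\delta$. The function $g(\zeta)=G(\zeta w')$ is bounded by $1$ on $|\zeta|<r/2$. Since $\cZ_\delta$ is a group, $g$ vanishes at all integer multiples of $10C_0/R$ in this disc. At least $cR$ of these zeros lie in $|\zeta|\le r/20$. Dividing by their Blaschke factors, we get $|g|\le e^{-cR}$ on $|\zeta|\le r/20$. Cauchy's estimates give
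$$
|DG(0)w'|+|D^2G(0)(w',w')|\le Ce^{-cR}.
$$
The form $DG(0)$ is purely imaginary and $D^2G(0)$ is real and symmetric. Replacing $w$ by $w'$ changes their values by at most a quarter of their norms. As $w$ is arbitrary, both norms are at most $Ce^{-cR}$. By (c), for each component,
$$
\partial_{s_j}G(0)=\frac i\delta\int\xi^*_j\,d\mu,\qquad \partial^2_{s_j}G(0)=-\frac1{\delta^2}\operatorname{Var}_\mu(\xi^*_j).
$$
Consequently there is a constant $c_1>0$ with
\begin{equation}\label{eq:upper}
\|\xi^*\|^2_{L^2(\mu)}\le C\delta^2e^{-c_1R}.
\end{equation}

Take $R=(C_1/c_1)\log(1/\delta)$. Separation gives $\gamma(R)\ge\delta^{1/2}\ge R\delta$ when $\delta$ is small, so this choice is allowed. Now \eqref{eq:lower} and \eqref{eq:upper} give $c\,\delta^{C_1}\le C\delta^{C_1+2}$. This is impossible if $\vep$ is small enough. Together with Lemma~\ref{lem:lc}, this completes the proof of Theorem~\ref{thm:local}.\qed

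\subsection{Proof of Theorem~\ref{thm:global}}

Let $\psi$ be strongly separated and in normal form, so that $\gamma(R)\ge\exp(-o(R^{1/3}))$. Let $\hat\psi\in\cF_\theta$ be isospectral to $\psi$. In this subsection all words, cylinders and periodic points belong to $\hat\Sigma$, and constants may depend on $\hat\psi$.

Take $t_*$ from Lemma~\ref{lem:eigen}. Let $\varphi$ be cohomologous to $t_*\cdot\hat\psi-\log\Lambda(z_*)$ and satisfy $\cL_\varphi1=1$, and let $\mu$ be its Gibbs measure. Put
$$
\cP_\tau=\cL_{\varphi+i\tau\cdot\hat\psi},\qquad \ell(v)=\frac{\Lambda(z_*+iv)}{\Lambda(z_*)},\qquad Z_N(\tau)=\sum_{x\in\Fix_N}e^{S_N(\varphi+i\tau\cdot\hat\psi)(x)} .
$$
Then $\ell(v)$ is an eigenvalue of $\cP_\tau$ whenever $v\in\Omega\tau+2\pi D\Z^k$, and $|\ell(v)-1|\le C|v|$ for small complex $v$. The next lemma says that this one eigenvalue accounts for the sum over periodic points, even at exponentially large frequencies.

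\begin{lemma}\label{lem:trace}
There is an integer $K$ such that the following holds for all large integers $p$, with $N=Kp^2$. If $|\tau|\le e^p$, $|v|\le1/N$ and $v\in\Omega\tau+2\pi D\Z^k$, then
$$
|Z_N(\tau)-\ell(v)^N|\le C\,20^{-2p}.
$$
\end{lemma}

\begin{proof}
Let $K$ be even and $n=Kp$. Let $\Pi$ be the conditional expectation of $\mu$ on the cylinders of length $n/2$, and consider the finite rank operator $T=\Pi\cP_\tau^n\Pi$ on $L^2(\mu)$. Its kernel on a pair of such cylinders is
$$
T(A,B)=\frac1{\mu(A)\mu(B)}\int_{B\cap\sigma^{-n}A}e^{i\tau\cdot S_n\hat\psi}\,d\mu .
$$
By (a), the kernel is bounded by $1+C\vartheta^{n/2}$. So the Hilbert--Schmidt norm of $T$ is at most $1+o(1)$ as $p\to\infty$.

The number $\mu(B)T(A,B)$ is the average over $y\in A$ of $\sum_We^{S_n(\varphi+i\tau\cdot\hat\psi)(Wy)}$, where $W$ ranges over the words of length $n$ with $[W]\subset B$ and $Wy$ admissible. Hence $\tr T^p$ expands into a sum over $\Fix_N$. Each term equals the corresponding term of $Z_N(\tau)$ up to $p$ factors of the form $1+O(e^p\theta^{n/2})$. Since $Z_N(0)\le C$, for large $K$ we get
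\begin{equation}\label{eq:trace}
|\tr T^p-Z_N(\tau)|\le Cpe^p\theta^{n/2}\le C\,20^{-2p}.
\end{equation}

Write $\ell=\ell(v)$, and let $\cP_\tau u=\ell u$ with $\|u\|_\infty=1$. The basic inequality
$$
|\cP_\tau u|_\theta\le C(1+|\tau|)\|u\|_\infty+\theta|u|_\theta
$$
gives $|u|_\theta\le Ce^p$, because $|\ell|$ is close to $1$. So $\|u-\Pi u\|_\infty\le Ce^p\theta^{n/2}$, while $\|u\|_{L^2}\ge e^{-Cp}$ by \eqref{eq:L2}. Also $T\Pi u-\ell^n\Pi u=\Pi\cP^n_\tau(\Pi u-u)$. For large $K$, the unit vector $g=\Pi u/\|\Pi u\|_{L^2}$ therefore satisfies
$$
\|Tg-\ell^ng\|_{L^2}\le Ce^{Cp}\theta^{n/2}\le p^{-1}2^{-p}20^{-2p}.
$$
Let $T'=T-\langle\,\cdot\,,g\rangle(Tg-\ell^ng)$. Both $T$ and $T'$ have norm at most $2$, and their difference has rank at most one. So $|\tr T^p-\tr T'^p|\le20^{-2p}$.

The operator $T'$ has the eigenvalue $\ell^n$, and $|\ell|^{2n}=1+o(1)$ because $|v|\le1/(np)$. Its Hilbert--Schmidt norm is at most $1+o(1)$. By Schur's inequality, the squared moduli of its other eigenvalues add up to $o(1)$, hence to less than $20^{-4}$. It follows that $|\tr T'^p-\ell^{np}|\le20^{-2p}$. Together with \eqref{eq:trace}, this proves the lemma.
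\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that $\hat\psi$ is not separated. Apply Lemma~\ref{lem:words} to $\hat\psi$ with $\delta$ small, and let $m=\lceil\log(1/\delta)\rceil$. Put
$$
p=Lm,\qquad N=Kp^2,\qquad R=41C_0Kp^3,
$$
where $L\ge2$ is a large integer, independent of $\delta$, chosen below. Strong separation gives $\gamma(R)\ge e^{-o(m)}\ge R\delta$. By Lemma~\ref{lem:net} there is $(v,\delta\tau)\in\cZ_\delta$ within $C_0/R$ of $(0,\be/\delta)$. In particular $|v|\le1/(41pN)$ and $|\tau|\le2/\delta$. Lemma~\ref{lem:trace} then applies to $(jv,j\tau)$ for every integer $|j|\le p$.

Give each $x\in\Fix_N$ the weight $e^{S_N\varphi(x)}$, and write $y(x)=\frac12\,\tau\cdot S_N\hat\psi(x)$. The binomial formula gives
$$
\sum_{x\in\Fix_N}e^{S_N\varphi(x)}\sin^{2p}y(x)=4^{-p}\sum_{j=-p}^p(-1)^j\binom{2p}{p+j}Z_N(j\tau).
$$
Replacing $Z_N(j\tau)$ by $\ell(jv)^N$ changes the right side by at most $C\,20^{-2p}$. The new sum is a finite difference of order $2p$ of the function $s\mapsto\ell(sv)^N$. It is bounded by the supremum on $[-p,p]$ of the derivative of order $2p$. That function is holomorphic and bounded by $C$ for $|s|\le41p$. By Cauchy's estimate, the derivative is at most $C(2p)!/(40p)^{2p}\le C\,20^{-2p}$. Hence the points with $|\sin y(x)|\ge1/10$ have total weight at most $C4^{-p}$.

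By the Gibbs property and mixing, the points of $\Fix_N$ that begin with $X_1$ have total weight at least $e^{-Cm}$, with $C$ independent of $L$. For such a point $x$, let $x'\in\Fix_N$ be obtained by replacing this copy of $X_1$ by $X_2$ in each period. The map $x\mapsto x'$ is injective. By \eqref{eq:cycle} and Lemma~\ref{lem:words},
\begin{equation}\label{eq:jump}
|S_N\hat\psi(x)-S_N\hat\psi(x')-\be|\le\delta/10 .
\end{equation}
In particular, the weights of $x$ and $x'$ are comparable. If $L$ is large, there is therefore a point $x$ with $|\sin y(x)|<1/10$ and $|\sin y(x')|<1/10$. Then $|\sin(y(x)-y(x'))|<1/5$. But \eqref{eq:jump} and the choice of $\tau$ give $0.4\le y(x)-y(x')\le0.6$, and $\sin0.4>1/5$. This contradiction shows that $\hat\psi$ is separated.

Finally, suppose a bounded subset of $\cF_\theta$ contained infinitely many pairwise non-cohomologous potentials isospectral to $\psi$. A sequence of them would converge in $\cF_{\sqrt\theta}$. The limit would be isospectral to $\psi$, hence separated, hence locally rigid by Theorem~\ref{thm:local}. This is a contradiction.
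\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

The countably many automorphisms of $\overline\Sigma$ act on the Banach space $Y=\cF^0_\theta/(\cB\cap\cF^0_\theta)$ by the bounded linear maps $[\psi]\mapsto[\psi^\alpha]$. The sets
$$
\mathcal U_j=\{y\in Y:0<\|y^\alpha-y\|<1/j\text{ for some automorphism }\alpha\}
$$
are open. We claim that they are dense.

Let $y$ be the class of a potential depending on $m$ coordinates. The number of words of length $l$ grows exponentially, while the number of possible counts of $m$-blocks in them grows polynomially. So for large $l$ there are distinct words $X_1,X_2$ with the same counts, the same first $m$ symbols and the same last $m$ symbols. The automorphism $\alpha$ of Lemma~\ref{lem:marker} then satisfies $y^\alpha=y$. Let $y_1$ be the class of a nonzero vector times the indicator function of $[MX_1M]$. The periodic orbit obtained by repeating $MX_1$ visits this cylinder. Its image under $\alpha$ does not, by Lemma~\ref{lem:marker}. So $y_1^\alpha\ne y_1$, and $y+\vep y_1\in\mathcal U_j$ for all small $\vep>0$. This proves the claim.

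The intersection of all the images of all the $\mathcal U_j$ under automorphisms is residual and invariant. The orbit of any of its points has no isolated points, so its closure is perfect. We conclude as in the proof of Theorem~\ref{thm:local}(2), noting that the preimage of a residual subset of $Y$ is residual in $\cF^0_\theta$.\qed

\section{Examples and applications}\label{sec:examples}

\subsection{Markov and Bernoulli measures}

We prove Corollary~\ref{cor:markov}. A H\"older Gibbs measure is Markov exactly when its potential is cohomologous to a locally constant one. Potentials of pressure zero have the same Gibbs measure only if they are cohomologous. So item (1) follows from Theorem~\ref{thm:local}.

For a locally constant scalar potential, a difference of two sums of period $N$ is an integer combination of the values of the potential, with coefficients at most $N$. By the Borel--Cantelli lemma, $\Delta_N\ge cN^{-C}$ for almost every choice of these values. Markov measures of a given order are smoothly parametrized by these values modulo constants and coboundaries, so the bound holds for almost every Markov measure. If the values are logarithms of algebraic numbers, the same bound follows from Baker's theorem \cite[Theorem 3.1]{Ba}. In both cases the potential is strongly separated, and Theorems~\ref{thm:local} and~\ref{thm:global} give item (2).

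For the Bernoulli measure $(p_1,p_2,p_3)$, let $\omega_i=\log(p_i/p_3)$ for $i=1,2$. Each number $\nu_1\omega_1+\nu_2\omega_2$ with $\nu\in\Z^2$ is a difference of two sums of period $|\nu_1|+|\nu_2|$. The condition
$$
0<|\nu_1\omega_1+\nu_2\omega_2|<e^{-|\nu|}\quad\text{for infinitely many }\nu\in\Z^2
$$
defines a dense $G_\delta$ set of measures that are not separated. All the potentials given by Theorem~\ref{thm:local}(2) have their periodic sums in one countable set. Only countably many locally constant classes have this property, since such a class is determined by its range and finitely many periodic sums. This proves item (3).

\subsection{Large deviations and deviation sets}

Under the hypotheses of Corollary~\ref{cor:deviation}, the potential $(\phi,\psi):\Sigma\to\R^2$ is not separated, by Lemma~\ref{lem:lc}. Theorem~\ref{thm:local}(2) provides a continuum of pairs with the same function $t\mapsto\Ptop(\phi+t\psi)$. This function determines $\Ptop(\phi)$, the mean $\int\psi\,d\mu_\phi$, the range of possible averages and the rate function. By \cite[Theorem B]{BV} and the variational formula for level sets used in its proof, these data determine the pressure of $X(c)$ and of $\overline X_c$. This proves the corollary.

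\subsection{Conformal repellers}

We prove Corollary~\ref{cor:repeller}. Identify the repeller with the full shift on $\{1,\dots,b\}$, put $\rho=\log|f'|$, and normalize $\phi$ so that $\Ptop(\phi)=0$. The repeller has dimension less than $1$, so $\Ptop(-\rho)<0$. By Lemma~\ref{lem:lc} and Theorem~\ref{thm:local}(2), there is a continuum of pairwise non-cohomologous pairs $(\hat\rho,\hat\phi)\in\cF_{\theta'}$ with the same joint pressure function as $(\rho,\phi)$ and with $\hat\rho>0$.

Each $\hat\rho$ is realized by a Cantor repeller, through the following standard construction. Order the shift lexicographically. For every word $W$, including the empty one, place a gap of length
$$
g_W=\exp\big(-S_{|W|}\hat\rho(W111\dots)\big)
$$
between each two consecutive subcylinders $[Wi]$ and $[W(i+1)]$. The total length is finite because $\Ptop(-\hat\rho)<0$. Let $\pi(x)$ be the total length of the gaps to the left of $x$. Then $\pi$ is a homeomorphism onto a Cantor set in $\R$.

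Let $x,y$ have longest common prefix $W$, with $|W|\ge1$. The shift multiplies the length of every gap between them by $e^{\hat\rho(x)}+O(\theta'^{|W|})$, and $|\pi x-\pi y|\ge g_W\ge e^{-C|W|}$. So for some $\alpha'>0$,
$$
\pi(\sigma y)-\pi(\sigma x)=e^{\hat\rho(x)}(\pi y-\pi x)+O\big(|\pi y-\pi x|^{1+\alpha'}\big),
$$
and $\hat\rho\circ\pi^{-1}$ is $\alpha'$-H\"older. By Whitney's extension theorem, $\pi\circ\sigma\circ\pi^{-1}$ extends to a $C^{1+\alpha'}$ map $\hat f$ with $\log\hat f'\circ\pi=\hat\rho$. We equip its repeller with the Gibbs measure of $\hat\phi$.

All the spectra in the statement are determined by the joint pressure function \cite{PeW,BSau}, so they agree with those of $(f,\mu)$. A bi-Lipschitz conjugacy carrying one measure to another induces an automorphism of the shift that matches the periodic sums of both potentials. There are countably many automorphisms, so a continuum of the pairs are mutually inequivalent.

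\subsection{Continued fractions}

Let $f(x)=1/x\bmod1$ act on the set of numbers whose partial quotients are all $1$ or $2$, and let $\psi=\log|f'|$. The sum in \eqref{eq:D} equals
$$
2\log\frac{1+yx}{1+yx'},
$$
where $x,x'$ have the expansions $Q,Q'$, and $y$ has the expansion $P$ read backwards. This depends on $P$ whenever $Q\ne Q'$, so $\psi$ is not cohomologous to a locally constant function. Corollary~\ref{cor:repeller} applies to the measure of maximal entropy. This real analytic repeller therefore shares its Lyapunov spectrum, and even its list of absolute values of multipliers in each period, with a continuum of Cantor repellers, no two of which are bi-Lipschitz conjugate.

\end{document}
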